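\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp Circle Tightening and Isometric Circles in Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative form of Hoda's characterization of strongly shortcut spaces. The least distortion of long circles in a rough geodesic space can be read off exactly from finite polygons or from asymptotic cones. It is controlled by the distortion of antipodal pairs through a square root law whose exponent is optimal, and it is at most $1+\sqrt2$ unless the space is hyperbolic.

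We then show that the asymptotic cone characterization has no topological counterpart, even for groups. We construct a Carnot group containing an isometric circle, and a group of polynomial growth none of whose Cayley graphs is strongly shortcut. This disproves a conjecture stated by Cashen, Hoda and Woodhouse.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many theories of nonpositive curvature have one feature in common: every long loop has a chord that is shorter, by a definite factor, than both arcs it spans. Hoda isolated this feature as the \emph{strong shortcut property}, first for graphs \cite{Hgraphs} and then for rough geodesic metric spaces \cite{H}. A group is \emph{strongly shortcut} if it has a strongly shortcut Cayley graph. Examples include hyperbolic groups, $\mathrm{CAT}(0)$ groups, mapping class groups and the Heisenberg groups; see \cite{CHW} for references.

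For an $R$-rough geodesic space $X$, let $K(X)$ be the infimum of the $K$ for which there are arbitrarily long Riemannian circles $S$ with $R$-rough $1$-Lipschitz maps $S\to X$ sending antipodal points at least $\frac1K\cdot\frac{|S|}2$ apart. Then $X$ is strongly shortcut when $K(X)>1$. The main theorem of \cite[Theorem~A]{H} gives four conditions equivalent to $K(X)=1$. They concern almost undistorted circles, almost undistorted polygons, and isometric circles in asymptotic cones. In this paper we extend that theorem to all values of the distortion, with the optimal loss, and we show that its last condition is irreducibly metric.

We call a map $f$ an \emph{$(L,C)$-embedding} if
\[ \tfrac1L d(p,q)-C\le d\bigl(f(p),f(q)\bigr)\le d(p,q)+C \]
for all $p,q$, and an \emph{$L$-embedding} if $C=0$. We write $\lambda S_n^0$ for the vertex set of the $n$-cycle with its metric scaled by $\lambda$. Our main results are as follows.

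\begin{mainthm}[Theorem~\ref{thm:equiv}]\label{A}
Let $X$ be an $R$-rough geodesic metric space and let $D\ge1$. The following conditions are equivalent.
\begin{enumerate}
\item For every $L>D$, arbitrarily long Riemannian circles have $(L,3R)$-embeddings in $X$.
\item For every $L>D$ there is a $C$ such that arbitrarily long Riemannian circles have $(L,C)$-embeddings in $X$.
\item For every $L>D$ and $n\ge3$, the space $\lambda S_n^0$ has an $L$-embedding in $X$ for arbitrarily large $\lambda$.
\item The Riemannian circle of unit length has a $D$-embedding in some asymptotic cone of $X$.
\end{enumerate}
\end{mainthm}

Let $D(X)$ be the least such $D$, or $\infty$ if there is none. Hoda's theorem follows from the case $D=1$ together with the statement that $D(X)=1$ if and only if $K(X)=1$. His Circle Tightening Lemma, like its precursor in \cite{Hgraphs}, bounds $D(X)-1$ by a multiple of $(K(X)-1)^{1/3}$ when $K(X)$ is near $1$. The correct exponent is $1/2$.

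\begin{mainthm}[Theorem~\ref{thm:sqrt}, Proposition~\ref{prop:example}]\label{B}
Every rough geodesic metric space $X$ satisfies
\[ \frac29\Bigl(1-\frac1{D(X)}\Bigr)^2\le1-\frac1{K(X)}\le1-\frac1{D(X)}. \]
There are geodesic spaces with $D(X)>1$ arbitrarily close to $1$ for which $1-1/K(X)\le18\,(1-1/D(X))^2$.
\end{mainthm}

The main difficulty in both theorems is to improve a circle that is well behaved only at large scales. Like Hoda, we replace arcs by chords. We choose all the chords at once, however, by solving a variational problem. This loses less than the greedy choice of \cite{H}, and it applies at any distortion.

At the other end of the range, Hume and Mackay \cite{HM} proved that every connected nonhyperbolic graph contains arbitrarily long $18$-embedded cycles. Theorem~\ref{A} lets us replace $18$ by any number greater than $1+\sqrt2$.

\begin{mainthm}[Theorem~\ref{thm:gap}]\label{Cc}
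A rough geodesic metric space $X$ is either Gromov-hyperbolic, in which case $D(X)=\infty$, or satisfies $D(X)\le1+\sqrt2$.
\end{mainthm}

Strongly shortcut groups have simply connected asymptotic cones. The converse would turn Hoda's theorem into a topological characterization of these groups. Cashen, Hoda and Woodhouse \cite{CHW} found groups whose cones are simply connected but, for one generating set, can contain isometric circles. Hoda and Riley \cite{HR} showed that $F_2\times F_2$ is such a group. This does not refute the converse, since $F_2\times F_2$ is strongly shortcut and the status of the groups of \cite{CHW} is left open there.

It is conjectured in \cite[Section~1]{CHW} that isometric circles never occur in the cones of groups of polynomial growth. These cones are Carnot groups. Creutz \cite[Lemma~1.7]{Cr} excluded isometric circles in the abelian case. Le Donne and Paddeu \cite{LP}, who raise the problem for all Carnot groups, excluded closed normal curves. We show that the conjecture fails, and that it can fail for all generating sets at once.

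\begin{mainthm}[Theorem~\ref{thm:carnot}]\label{Dd}
There is a Carnot group $G$ of rank $4$, with a group $\Phi$ of $24$ graded automorphisms, such that $G$ contains an isometrically embedded Riemannian circle for every $\Phi$-invariant norm on its first layer. This includes sub-Riemannian metrics.
\end{mainthm}

\begin{mainthm}[Theorem~\ref{thm:group}]\label{E}
There is a finitely generated virtually nilpotent group that is not strongly shortcut. All its asymptotic cones are homeomorphic to a Euclidean space, and all of them contain isometric circles.
\end{mainthm}

To our knowledge this is the first group with simply connected asymptotic cones that is shown not to be strongly shortcut. Our circle backtracks in each factor of a product, as do the cycles of \cite{HR}. To compare it with nearby paths we integrate the square of a defining equation, an idea that goes back to the abnormal minimizers of Montgomery \cite{M} and Liu and Sussmann \cite{LS}.

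We do not determine the best constant in Theorem~\ref{Cc}, which lies in $[2,1+\sqrt2]$. Nor do we decide whether the nilpotent subgroup of finite index in Theorem~\ref{E} is strongly shortcut; see Remark~\ref{rmk:dichotomy}.

\subsection{Structure of the paper}
Section~\ref{sec:basic} fixes notation and reduces from rough geodesic to geodesic spaces. Section~\ref{sec:char} proves Theorems~\ref{A}, \ref{B} and~\ref{Cc}, using a tightening lemma proved in Section~\ref{sec:tight}. Section~\ref{sec:carnot}, which is independent of those sections, proves Theorem~\ref{Dd}. Section~\ref{sec:groups} deduces Theorem~\ref{E}.

\section{Basic notions and definitions}\label{sec:basic}

A metric space $X$ is \emph{$R$-rough geodesic} if any $x,x'\in X$ are joined by a $(1,R)$-embedding of $[0,d(x,x')]$. An \emph{$R$-circle} is a map $\alpha\colon S\to X$ from a Riemannian circle with $d(\alpha(p),\alpha(q))\le d(p,q)+R$. We write $|S|$ for the length of a circle or arc and $\len$ for the length of a path. Asymptotic cones are taken with arbitrary basepoints, nonprincipal ultrafilters and scaling sequences tending to infinity.

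If $\alpha$ is $1$-Lipschitz and sends antipodal points at least $\frac{|S|}2-\sigma$ apart, then the triangle inequality through the antipode of $p$ gives
\begin{equation}\label{eq:antipodal}
d\bigl(\alpha(p),\alpha(q)\bigr)\ge d(p,q)-\sigma\qquad\text{for all }p,q\in S.
\end{equation}

\begin{lem}\label{lem:thick}
An $R$-rough geodesic space $X$ embeds isometrically in a geodesic space $Y$ every point of which is within $3R/2$ of $X$.
\end{lem}
\begin{proof}
Assume $R>0$. For each pair of distinct points choose a rough geodesic $f\colon[0,\ell]\to X$ joining them. Glue a copy of $[0,\ell]$ to $X$ at its ends. For $t$ in a finite $R/2$-dense subset of $(0,\ell)$, join $t$ to $f(t)$ by a segment of length $R$.

We have attached finite trees along their leaves. The distance between two leaves in a tree is at least the distance between their images in $X$, so the glued space $Y$ contains $X$ isometrically. Points of $X$ are joined by geodesics in $Y$. Each tree has finitely many leaves, so the distance between any two points of $Y$ is a minimum of finitely many path lengths.
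\end{proof}

\section{Characterizing the distortion of long circles}\label{sec:char}

Throughout this section $X$ is $R$-rough geodesic and $Y$ is given by Lemma~\ref{lem:thick}. The two spaces have the same asymptotic cones. An $L$-embedding in $Y$ gives an $(L,3R)$-embedding in $X$.

\begin{thm}\label{thm:equiv}
Conditions (1)--(4) of Theorem~\ref{A} are equivalent.
\end{thm}
\begin{proof}
The first three implications go as in \cite{H}, and $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(4)$ Choose $(L_k,C_k)$-embeddings of circles $S_k$ with $L_k\to D$ and $|S_k|/(1+C_k)\to\infty$. Rescale by $1/|S_k|$ and take an ultralimit.

$(4)\Rightarrow(3)$ Represent $n$ equally spaced points of the circle by sequences in $X$, and let $(s_k)$ be the scaling sequence. For a sufficiently small $\epsilon>0$ and ultrafilter-most $k$, the $k$th terms give an $L$-embedding of $\lambda S_n^0$ with $\lambda=(1+\epsilon)s_k/n$.

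$(3)\Rightarrow(1)$ Let $D<D'<L$ and take a $D'$-embedding of $\lambda S_n^0$. Joining consecutive vertices by geodesics of $Y$ gives a $1$-Lipschitz map $\alpha\colon S\to Y$ with $|S|=n\lambda$ and
\[ d\bigl(\alpha(p),\alpha(q)\bigr)\ge\tfrac1{D'}d(p,q)-\tfrac2n|S|. \]
If $n$ is large in terms of $D'$ and $L$, then Lemma~\ref{lem:tight} gives an $L$-embedded circle in $Y$ of length at least $n\lambda/(2D')$.
\end{proof}

\begin{thm}\label{thm:sqrt}
We have $\frac29(1-1/D(X))^2\le1-1/K(X)\le1-1/D(X)$.
\end{thm}
\begin{proof}
Take an $L$-embedding of $\lambda S_n^0$ with $n$ even. Join consecutive vertices by rough geodesics parametrized over length $\lambda$, pausing for time $R$ at each vertex. The result is an $R$-circle of length $n(\lambda+R)$ that sends antipodal points at least $\frac{n\lambda}{2L}-\lambda-3R$ apart. Letting $n,\lambda\to\infty$ and $L\to D(X)$ shows that $K(X)\le D(X)$.

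Now let $K>K(X)$ and take a long $R$-circle $S\to X$ sending antipodal points at least $|S|/(2K)$ apart. Choose $2m$ equally spaced points, with $m=\lceil|S|^{1/2}\rceil$. Join their images by geodesics of $Y$, each parametrized over length $|S|/(2m)+R$. We obtain a $1$-Lipschitz circle of length $(1+o(1))|S|$ satisfying \eqref{eq:antipodal} with $\sigma=\frac12(1-1/K+o(1))|S|$. If $1-1/K<\frac29(1-1/L)^2$, then Lemma~\ref{lem:tight} applies with $D=1$, and so $D(X)\le L$. This proves the first inequality.
\end{proof}

The next proof measures loops by integrals of Lipschitz forms, as Wenger does in his work on the sharp isoperimetric constant \cite{W}.

\begin{thm}\label{thm:gap}
If $X$ is hyperbolic then $D(X)=\infty$. Otherwise $D(X)\le1+\sqrt2$.
\end{thm}
\begin{proof}
A geodesic space is hyperbolic if and only if all its asymptotic cones are $\R$-trees \cite{DK}. This gives the first statement.

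For a Lipschitz loop $\gamma$ in a cone, let $A(\gamma)$ be the supremum of $\oint_\gamma f\,dg$ over $1$-Lipschitz real functions $f,g$. Then $A(\gamma)\le\len(\gamma)^2$. Let $a$ be the supremum of $A(\gamma)/\len(\gamma)^2$ over all nonconstant loops in all cones of $X$. If $X$ is not hyperbolic then some cone contains a simple geodesic triangle. Take $g$ to be the distance to a vertex, and $f$ a small bump centred on the midpoint of an adjacent side. This shows that $a>0$.

Choose $\gamma$ of length $\ell$ with $A(\gamma)>(1-\epsilon)a\ell^2$, and rescale its cone so that $\ell=1$. Suppose two points divide $\gamma$ into arcs of lengths $x\le1-x$ and are at distance $d$ in the cone. Cutting along a geodesic chord gives $1-\epsilon\le(x+d)^2+(1-x+d)^2$. With $c=\sqrt2-1$, and using $x\le\frac12$, we deduce that
\[ d+d^2\ge x(1-x)-\tfrac\epsilon2\ge cx+(cx)^2-\tfrac\epsilon2. \]
Hence $d\ge cx-\epsilon/2$. Fix $n$ and let $\epsilon\to0$. Representing $n$ equally spaced points of $\gamma$ by sequences, as before, verifies condition (3) of Theorem~\ref{A} with $D=1/c=1+\sqrt2$.
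\end{proof}

\begin{rmk}
The constant cannot be lowered below $2$. Suppose a $1$-Lipschitz circle $\beta$ of length $2\ell$ in the $\ell^\infty$ plane sends antipodal points at least $b$ apart. Then $\beta(t)-\beta(t+\ell)$ is a $2$-Lipschitz path that joins a point to its negative in time $\ell$ while avoiding $(-b,b)^2$. So $2\ell\ge4b$.
\end{rmk}

\subsection{Optimality of the exponent}

Fix $0<\epsilon\le1/100$. Measure paths in the cylinder $(\R/2\Z)\times[0,\frac12]$ with the norm
\[ \nu(\dot x,\dot y)=\max\bigl\{|\dot x|,\ \tfrac12|\dot x|+|\dot y|\bigr\}. \]
Collapse the circle $y=0$ to a point $o$, and multiply lengths along the segment $I=\{|x|\le\epsilon,\ y=\frac12-\epsilon\}$ by $1-\epsilon$. The result is a compact geodesic space $Y_\epsilon$ in which $y$ is the distance to $o$. Let $X_\epsilon$ be a ray with a copy of $kY_\epsilon$ attached by $o$ at each positive integer $k$.

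\begin{prop}\label{prop:example}
We have $1-1/K(X_\epsilon)\le2\epsilon^2$ and $1-1/D(X_\epsilon)\ge\epsilon/3$.
\end{prop}
\begin{proof}
A path between antipodal points of the circle $y=\frac12$ has length at least $1$ if it meets $o$, and at least $1-2\epsilon^2$ otherwise. This proves the first inequality.

An embedded circle in $X_\epsilon$ lies in a single $kY_\epsilon$. So it suffices to rule out a map $\beta\colon\R/2\ell\Z\to Y_\epsilon$ with $(1-\delta)d(p,q)\le d(\beta(p),\beta(q))\le d(p,q)$ and $\delta<\epsilon/3$. Such a map has $\nu$-speed at most $1.02$ and sends antipodal points at least $0.99\ell$ apart.

Suppose $\beta(0)=o$. Then $y(\beta(\ell))\ge0.99\ell$, so the variation of $x$ along each half of $\beta$ is at most $0.06\ell$. The midpoints of the two halves have heights in $[0.49\ell,0.5\ell]$. They are therefore at most $0.12\ell$ apart, a contradiction.

Suppose $\beta$ avoids $o$ and is null-homotopic in the cylinder. Lift it to the plane and put $v(t)=\beta(t)-\beta(t+\ell)$, so that $\nu(v)\ge0.99\ell$ and $v(t+\ell)=-v(t)$. During some interval of length $\ell$, the path $v$ runs from the vertical axis, across the horizontal axis, to the opposite point of the vertical axis. Its $\nu$-length there is at least $3\cdot0.99\ell$, which exceeds $2.04\ell$. This is again a contradiction.

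So $\beta$ winds around the cylinder and $\ell\ge1-\epsilon^2$. The heights of antipodal points add up to at least $(1-\delta)\ell$. Thus $y\ge\frac12-\delta-\epsilon^2>\frac12-\epsilon$ along $\beta$, and $\beta$ misses $I$. Choose $p,q$ at which $x=-3\epsilon$ and $x=3\epsilon$. Then $d(p,q)\ge6\epsilon$, whereas the route through $I$ gives $d(\beta(p),\beta(q))\le2\epsilon+2\epsilon(1-\epsilon)+2\epsilon$. This forces $\delta\ge\epsilon/3$.
\end{proof}

By Theorem~\ref{thm:sqrt} we have $D(X_\epsilon)\to1$ as $\epsilon\to0$. This completes the proof of Theorem~\ref{B}.

\section{The Quadratic Tightening Lemma}\label{sec:tight}

\begin{lem}[Quadratic Tightening Lemma]\label{lem:tight}
Let $Y$ be geodesic, let $1\le D<L$ and put $\kappa=1/D-1/L$. Let $\alpha\colon S\to Y$ be a $1$-Lipschitz map from a Riemannian circle with
\[ d\bigl(\alpha(p),\alpha(q)\bigr)\ge\tfrac1Dd(p,q)-\sigma\quad\text{for all }p,q,\qquad\text{where }0<\sigma\le\frac{\kappa^2|S|}{9D}. \]
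Then, by replacing disjoint open arcs of length at most $\sigma/\kappa$ with geodesics and parametrizing by arc length, one obtains an $L$-embedding $\beta\colon S'\to Y$ with $|S'|\ge|S|/(2D)$.
\end{lem}
\begin{proof}
Put $|S|=2\ell$ and $h=\sigma/\kappa$, so that $h\le2\ell/(9D)$. For an arc $I$ of $S$, let $l(I)$ be the length of $\alpha|_I$ and let $c(I)$ be the distance between the images of its endpoints. The \emph{gaps} of a closed set $Z\subseteq S$ are the components of its complement. Among closed sets whose gaps have length at most $\ell$, choose $Z$ to maximize
\[ \Sigma(Z)=\sum_{\text{gaps }I}\bigl(l(I)-Lc(I)\bigr). \]
A maximizer exists because these sets form a compact family in the Hausdorff metric, on which $\Sigma$ is upper semicontinuous. Indeed, long gaps vary continuously. The gaps shorter than $\eta$ contribute at most the sum of their $l(I)-c(I)$. This tends to $0$ with $\eta$, uniformly in $Z$, since the lengths of inscribed polygons tend to $\len(\alpha)$ with the mesh.

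Filling in a gap cannot increase $\Sigma$, so every gap has $Lc(I)\le l(I)\le|I|$. The hypothesis gives $|I|/D-\sigma\le|I|/L$. Thus $|I|\le h$ and $c(I)\le h/L$. Replace $\alpha$ on each gap by a geodesic \emph{chord}, and let $\beta\colon S'\to Y$ be the new loop parametrized by arc length. The natural map $S\to S'$ is monotone and $1$-Lipschitz. Every point of $S$ is within $h/2$ of $Z$, so
\[ |S'|\ge2\bigl((\ell-h/2)/D-\sigma\bigr)\ge2\ell/D-3h\ge\ell/D. \]

Suppose that $p,q\in S'$ satisfy $Ld(\beta(p),\beta(q))<a$, where $a=d(p,q)$. They do not lie on a common chord. Take a shortest arc from $p$ to $q$ and prolong it, by lengths $e_p,e_q\le h/L$, so that it includes any chord whose interior contains $p$ or $q$. The prolonged arc comes from an arc $J$ of $S$ with endpoints in $Z$. Summing over the gaps in $J$, we have
\begin{align*}
l(J)-\sum_{I\subseteq J}\bigl(l(I)-Lc(I)\bigr)
&=a+e_p+e_q+(L-1)\sum_{I\subseteq J}c(I)\\
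&\ge a+L(e_p+e_q)>Lc(J).
\end{align*}
So making $J$ into a single gap would increase $\Sigma$. Hence $|J|>\ell$. Then $J$ contains two points of $Z$ at distance at least $\ell-h/2$, and therefore
\begin{equation}\label{eq:alarge}
(\ell-h/2)/D-\sigma\le a+2h/L.
\end{equation}
On the other hand, $p$ and $q$ are each within $h/(2L)$ of the image of $Z$ in $S'$. So
\[ a/L>d\bigl(\beta(p),\beta(q)\bigr)\ge(a-h/L)/D-\sigma-h/L. \]
As $\sigma=\kappa h$ and $\kappa+2/L\le2$, this gives $a<2h/\kappa$. Now \eqref{eq:alarge} yields
\[ \frac\ell D<\Bigl(\frac2\kappa+\frac52\Bigr)h\le\frac{9\sigma}{2\kappa^2}\le\frac\ell D, \]
a contradiction.
\end{proof}

\section{Isometric circles in Carnot groups}\label{sec:carnot}

\subsection{The group and the curve}

Let $N=120$ and let $V=\C\times\R^2$, with coordinates $(z,u_1,u_2)$ and Euclidean norm $|\cdot|$. Let $\Phi$ be the group of order $24$ generated by $z\mapsto e^{i\pi/3}z$, $u_1\mapsto-u_1$ and $u_2\mapsto-u_2$. Consider the closed curve
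\[ \gamma(t)=(e^{it},\cos Nt,\sin Nt) \]
and its halves $\alpha_a=\gamma|_{[a,a+\pi]}$.

Let $\Theta$ consist of the multiples of $\pi/(2N)$, taken modulo $\pi$. Let $\Theta_1$ consist of the multiples of $\pi/N$ and let $\Theta_2=\Theta\setminus\Theta_1$. Each $\Theta_j$ has $N$ elements and is invariant under adding $\pi/2$ or $\pi/3$. For a representative $\theta$ of each element of $\Theta$, set
\[ x_\theta=\re(ze^{-i\theta}),\qquad u_\theta=u_1\cos N\theta+u_2\sin N\theta,\qquad\pi_\theta=(x_\theta,u_\theta)\colon V\to\R^2. \]
Thus $u_\theta=\pm u_j$ for $\theta\in\Theta_j$. We have
\[ \pi_\theta\gamma(t)=\bigl(\cos(t-\theta),\cos N(t-\theta)\bigr). \]
So $\pi_\theta\gamma$ runs along an arc and back again. Moreover $Q_\theta=u_\theta-T_N(x_\theta)$ vanishes on $\gamma$, where $T_N$ is the Chebyshev polynomial.

Let $\mathfrak f_s(W)$ denote the free nilpotent Lie algebra of step $s$ on a vector space $W$. The kernel $I_\theta$ of the map $\mathfrak f_s(V)\to\mathfrak f_s(\R^2)$ induced by $\pi_\theta$ is the ideal generated by $\ker\pi_\theta$. Let $G_s$ be the Carnot group with Lie algebra $\mathfrak f_s(V)/\bigcap_\theta I_\theta$. Its first layer is $V$. Any invertible linear map of $V$ that permutes the subspaces $\ker\pi_\theta$ extends to an automorphism of $G_s$. This applies to $\Phi$, and to independent positive rescalings of $z$, $u_1$ and $u_2$.

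A Lipschitz path in $V$ has a horizontal lift to $G_s$ starting at any given point. Given a norm $\|\cdot\|$ on $V$, the distance between two points of $G_s$ is the least length of a path in $V$ whose lift joins them.

\begin{thm}\label{thm:carnot}
There is an $s$ such that $G_s$ contains an isometrically embedded Riemannian circle for every $\Phi$-invariant norm on $V$.
\end{thm}

The lift of $\gamma$ is closed, because $G_s$ embeds in a product of free nilpotent groups and $\gamma$ backtracks in each factor. We will show that its halves are shortest paths.

Call two Lipschitz paths in $V$ \emph{$s$-equivalent} if they have the same endpoints and the same integrals of $\pi_\theta^*\omega$, for all $\theta$ and all $1$-forms $\omega$ on $\R^2$ with polynomial coefficients of degree less than $s$. The endpoint of a lift to the free nilpotent group of step $s$ records the iterated integrals of order at most $s$ \cite{Ch}. These determine the integrals of such forms. So two paths from the same point, whose lifts to $G_s$ have the same endpoints, are $s$-equivalent.

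After a rescaling automorphism, any $\Phi$-invariant norm belongs to the family $\mathcal N$ of $\Phi$-invariant norms with
\[ \|(1,0,0)\|=1,\qquad\|(0,1,0)\|=\|(0,0,1)\|=\tfrac1{20N}. \]
Write $\|z\|=\|(z,0,0)\|$. Sixfold symmetry gives $\frac{\sqrt3}2|z|\le\|z\|\le\frac2{\sqrt3}|z|$. Averaging over sign changes gives $\|(z,u)\|\ge\|z\|$ and $\|(z,u)\|\ge|u_j|/(20N)$. Hence $\mathcal N$ is compact. The speed $w(t)=\|\gamma'(t)\|$ is $\pi$-periodic and satisfies $\|ie^{it}\|\le w(t)\le\|ie^{it}\|+\frac1{10}$. In particular
\begin{equation}\label{eq:w}
\tfrac{\sqrt3}2\le w\le\tfrac43\qquad\text{and}\qquad\|ie^{it}\|\ge\tfrac12w(t)+\tfrac14.
\end{equation}
All the halves $\alpha_a$ have the same length $\ell$, which depends on the norm.

\subsection{Minimality in infinite step}

\begin{prop}\label{prop:global}
Fix a norm in $\mathcal N$. Suppose $\beta$ is $s$-equivalent to $\alpha_a$ for every $s$, and $\len(\beta)\le\ell$. Then $\beta$ runs monotonically along one of the two arcs of $\gamma$ from $\gamma(a)$ to $\gamma(a+\pi)$.
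\end{prop}

Let $A_1=\{|z|=1,\ u_1=\re z^N\}$ and $A_2=\{|z|=1,\ u_2=\im z^N\}$. Their intersection is the image of $\gamma$. If $\theta\in\Theta_j$ and $|z|=1$, then $Q_\theta$ vanishes exactly on $A_j$.

\begin{claim}\label{cl:three}
Apart from finitely many values of $z$, a point outside $A_j$ satisfies $Q_\theta=0$ and $|x_\theta|\le1$ for at most two $\theta\in\Theta_j$.
\end{claim}
\begin{proof}
Suppose it does so for three angles $\theta$. Then $u_j=\cos N\varphi$ for some $\varphi$. Since $T_N(x_\theta)=\pm\cos N\varphi$, we have $x_\theta=\cos(\varphi-a_\theta)$ with $a_\theta\in\frac\pi N\Z$. The three linear forms $x_\theta$ on $\C$ satisfy a linear relation, unique up to scale, so $\sum c_\theta\cos(\varphi-a_\theta)=0$.

There are finitely many choices of the $\theta$ and the $a_\theta$ modulo $2\pi$. For each choice, this equation either has finitely many solutions modulo $2\pi$, each determining $z$, or is an identity in $\varphi$. In the second case there are $P,P'\in\C$ with $x_\theta(P)=\cos a_\theta$ and $x_\theta(P')=\sin a_\theta$, and $z=P\cos\varphi+P'\sin\varphi$. The quadratic form $e\mapsto\langle P,e\rangle^2+\langle P',e\rangle^2$ agrees with $|e|^2$ on three lines, and hence everywhere. So $P,P'$ are orthonormal and $|z|=1$. The point then lies in $A_j$.
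\end{proof}

\begin{claim}\label{cl:decomp}
Let $F$ be the $2\pi$-periodic function equal to $w$ on $[a,a+\pi)$ and to $-w$ on $[a+\pi,a+2\pi)$. For $j=1,2$ there are Borel functions $g_\theta$, vanishing outside $(-1,1)$ and bounded by $1/10$, such that
\[ F(t)\,dt=\sum_{\theta\in\Theta_j}g_\theta\bigl(\cos(t-\theta)\bigr)\,d\cos(t-\theta). \]
\end{claim}
\begin{proof}
Put $F_\theta(t)=\frac12(F(t)-F(2\theta-t))$. Since $F(t+\pi)=-F(t)$, we have $F_\theta+F_{\theta+\pi/2}=F$. The weight $\sin^2 2(t-\theta)$ is unchanged when $\pi/2$ is added to $\theta$, and its sum over $\Theta_j$ is $N/2$. Therefore
\[ F(t)=\sum_{\theta\in\Theta_j}\tfrac4N\sin^2\bigl(2(t-\theta)\bigr)F_\theta(t). \]
Each summand is odd under $t\mapsto2\theta-t$, so it has the form $-g_\theta(\cos(t-\theta))\sin(t-\theta)$. By \eqref{eq:w} we have $|g_\theta|\le\frac4N\cdot2\cdot\frac43<\frac1{10}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
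Compactly supported signed measures on $\R^2$ are determined by their moments. So $\beta$ and $\alpha_a$ have the same integral of $f(x_\theta,u_\theta)\,dx_\theta$ for every bounded Borel function $f$. By Claim~\ref{cl:decomp},
\[ \ell=\int_a^{a+\pi}F\,dt=\int_\beta\ \sum_{\theta\in\Theta_j}\mathbf 1_{\{Q_\theta=0\}}\,g_\theta(x_\theta)\,dx_\theta. \]
Write $t=\arg z$. At almost every time when $\beta\in A_j$, the velocity $z'$ is tangent to the unit circle and the integrand equals $F(t)t'\le w(t)|z'|$. At almost every other time, Claim~\ref{cl:three} shows that either $z'=0$ or at most two terms are nonzero. The integrand is then at most $|z'|/5$. Averaging over $j$ gives $\ell\le\int_\beta\rho\,|dz|$, where
\[ \rho=\begin{cases}w(t)&\text{on }A_1\cap A_2,\\ \frac12w(t)+\frac1{10}&\text{on }A_1\mathbin{\triangle}A_2,\\ \frac15&\text{elsewhere.}\end{cases} \]
Almost everywhere on the first set we have $\rho|z'|=\|\beta'\|$. Almost everywhere on the other two, \eqref{eq:w} and $\|\beta'\|\ge\|z'\|$ give $\rho|z'|<\|\beta'\|$ unless $\beta'=0$.

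Since $\len(\beta)\le\ell$, it follows that $\beta'=0$ almost everywhere off $\gamma$. By continuity $\beta$ never leaves $\gamma$. Both arcs between its endpoints have length $\ell$, so it runs monotonically along one of them.
\end{proof}

\subsection{Local minimality in finite step}

Fix $a_0$. Write a point near $\gamma$ as $\gamma(t)+y$, where $t=\arg z$. For small $r>0$ let
\[ U_r=\{\gamma(t)+y: a_0-r<t<a_0+\pi+r,\ |y|<r\}. \]
Then $t$ and $y$ are smooth functions on $U_r$.

\begin{prop}\label{prop:local}
There are $r>0$ and $s$ such that, for every norm in $\mathcal N$ and every $a$ with $|a-a_0|<r$, any path in $U_r$ that is $s$-equivalent to $\alpha_a$ has length at least $\ell$.
\end{prop}

Call $\zeta\in\C$ \emph{forward} at $\gamma(t)+y$ if it is zero or makes an angle of at most $5\pi/12$ with $ie^{it}$. For $b>0$ put $m_b(q)=\min\{q^2,b^2\}$. Below, $c$ and $C$ denote positive constants that depend only on $a_0$. They do not depend on the norm or on $b$, and they remain valid when $r$ is decreased. Note that $|Q_\theta|\le C_0|y|$ on $U_r$ for such a constant $C_0$.

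\begin{claim}\label{cl:positive}
There are $r>0$ and polynomials $f_\theta$, for $\theta\in\Theta$, with the following property. Let $v=\gamma(t)+y\in U_r$, let $\zeta$ be forward at $v$, and let $m_b(Q_\theta(v))\le P_\theta\le2m_b(Q_\theta(v))$ for all $\theta$. Then
\[ \sum_{\theta\in\Theta}P_\theta\,f_\theta\bigl(x_\theta(v)\bigr)\,x_\theta(\zeta)\ge c\,m_b(|y|)\,|\zeta|. \]
\end{claim}
\begin{proof}
Since $P_\theta\le Cm_b(|y|)$, the inequality survives small uniform changes in the $f_\theta$. So it suffices to find continuous $f_\theta$.

Fix $t_*\in[a_0,a_0+\pi]$. Consider the angles $\theta$ with $|\cos(t_*-\theta)|<1/5$ and $2\theta-t_*\notin[a_0,a_0+\pi]$ modulo $2\pi$. They include an interval of length $1/5$ on one side of $t_*+\pi/2$, and hence four consecutive elements of $\Theta$. These four angles have the following properties.
\begin{enumerate}
\item On $\alpha_{a_0}$, the function $x_\theta$ takes the value $\cos(t_*-\theta)$ only at $t_*$.
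\item For forward $\zeta\ne0$ at points near $\gamma(t_*)$, the number $x_\theta(\zeta)/|\zeta|$ has a fixed sign and is bounded away from zero.
\item Near $\gamma(t_*)$, the largest of the four $|Q_\theta|$ is at least a fixed positive multiple of $|y|$.
\end{enumerate}
Property (1) holds because the only other solution is $2\theta-t_*$. Property (2) holds because $\arcsin\frac15+\frac{5\pi}{12}<\frac\pi2$. For (3), put $\varphi=t_*-\theta$ and $y=(\varrho e^{it_*},u)$. At $\gamma(t_*)$ we have
\[ dQ_\theta(y)=u_\theta(y)-N\varrho\sin(N\varphi)\cot\varphi. \]
Adding $\pi/N$ to $\theta$ changes the signs of $u_\theta$ and $\sin N\varphi$, and changes the value of $\cot\varphi$. So if all four differentials vanish on $y$, then $\varrho\sin N\varphi=0$ for two consecutive angles of $\Theta$. These two sines cannot both vanish. Thus $\varrho=0$, and then $u=0$. This proves (3).

For each of the four angles let $f_\theta$ be a narrow bump at $\cos(t_*-\theta)$, with the sign given by (2). Set the other $f_\theta$ to zero. For small $r$, the resulting sum is nonnegative throughout $U_r$ by (1) and (2). It satisfies the required bound near $\gamma(t_*)$ by (2) and (3). Cover $\alpha_{a_0}$ by finitely many such neighbourhoods, add the corresponding functions, and decrease $r$.
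\end{proof}

\begin{claim}\label{cl:calib}
For each norm in $\mathcal N$ and each $0<\eta\le\pi/24$, there is a smooth $2\pi$-periodic family $\lambda(t)$ of linear functionals of dual norm at most $1$ such that
\[ |\lambda'|\le C/\eta,\qquad\int_0^{2\pi}\bigl(w-\lambda(\gamma')\bigr)\,dt\le C\eta^2, \]
and $\|(\zeta,u)\|-\lambda(t)(\zeta,u)\ge c|\zeta|$ whenever $\zeta$ is not forward at $\gamma(t)$.
\end{claim}
\begin{proof}
Choose measurably a functional $\lambda_0(t)$ of dual norm $1$ with $\lambda_0(t)(\gamma'(t))=w(t)$. Let $\lambda=\lambda_0*\phi_\eta$, where $\phi_\eta$ is a standard even mollifier supported in $[-\eta,\eta]$. The bound on $\lambda'$ is immediate. The integral equals $\int\lambda_0(\gamma'-\gamma'*\phi_\eta)\,dt$, which is at most $C\eta^2$.

Represent the restrictions of $\lambda_0(t)$ and $\lambda(t)$ to $\C$ by vectors $\xi_0(t)$ and $\xi(t)$. We have $\langle\xi_0,ie^{it}\rangle\ge w-\frac1{10}\ge\frac34$. The angle between $\xi_0$ and $ie^{it}$ is at most $\pi/6$. Otherwise, multiplying the first coordinate of $\gamma'(t)$ by a sixth root of unity would increase $\lambda_0$ without changing the norm. Hence $|\xi|\ge\frac12$, and $\xi$ makes an angle of at most $5\pi/24$ with $ie^{it}$.

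If $\zeta$ is not forward, its angle with $\xi$ therefore exceeds $5\pi/24$. Multiplying $\zeta$ by a sixth root of unity brings this angle down to at most $\pi/6$ and preserves $\|(\zeta,u)\|$. So
\[ \|(\zeta,u)\|-\lambda(t)(\zeta,u)\ge\tfrac12\bigl(\cos\tfrac\pi6-\cos\tfrac{5\pi}{24}\bigr)|\zeta|.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We will choose a small $\delta\in(0,\frac12)$, on which the constants $c,C$ do not depend. Take a polynomial $p$ with $m_\delta\le p\le2m_\delta$ on $[-C_0,C_0]$. It can be obtained as $q^2$ times an approximation of $\frac32\min\{1,\delta^2/q^2\}$. Choose $s$ greater than $N\deg p+\max_\theta\deg f_\theta$.

Suppose $\beta$ is a path in $U_r$, is $s$-equivalent to $\alpha_a$, and has $\len(\beta)<\ell$. Along $\beta$ the function $t$ goes from $a$ to $a+\pi$, and $y$ vanishes at both ends. Put
\[ h=\max_\beta|y|,\qquad M=\int_\beta|y|\,|dz|\le Cr. \]
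For a subpath $\beta_0$ from $\gamma(t_1)+y_1$ to $\gamma(t_2)+y_2$, integration by parts gives
\begin{equation}\label{eq:parts}
\int_{\beta_0}\lambda(t)(d\beta)=\int_{t_1}^{t_2}\lambda(\gamma')\,dt+\lambda(t_2)y_2-\lambda(t_1)y_1-\int_{\beta_0}\lambda'(t)(y)\,dt.
\end{equation}
The last term has absolute value at most $CM/\eta$. Applying this to all of $\beta$, we find
\begin{equation}\label{eq:excess}
0\le\int\bigl(\|\beta'\|-\lambda(t)(\beta')\bigr)\le\len(\beta)-\ell+C\eta^2+CM/\eta.
\end{equation}
If $M=0$, letting $\eta\to0$ contradicts $\len(\beta)<\ell$. So $M>0$ and $h>0$. Take $\eta=M^{1/3}$, which is at most $\pi/24$ for small $r$, and put $E=M^{2/3}$. The integral in \eqref{eq:excess} has a nonnegative integrand and is at most $CE$. Claim~\ref{cl:calib} and \eqref{eq:parts} now give
\begin{gather}
\int_{\{z'\text{ not forward}\}}|dz|\le CE,\label{eq:back}\\
\len(\beta_0)\le C\Bigl(E+\int_{\beta_0}|dz|+|y_1|+|y_2|\Bigr).\label{eq:sub}
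\end{gather}

Consider the form
\[ \omega=\sum_{\theta\in\Theta}h^2p(Q_\theta/h)\,f_\theta(x_\theta)\,dx_\theta. \]
It vanishes along $\gamma$, so $\int_\beta\omega=0$ by $s$-equivalence. Along $\beta$, the coefficient $h^2p(Q_\theta/h)$ lies between $m_{\delta h}(Q_\theta)$ and $2m_{\delta h}(Q_\theta)$. In particular it is at most $2\delta^2h^2$. Use Claim~\ref{cl:positive} at the times when $z'$ is forward and \eqref{eq:back} at the other times. This gives
\begin{equation}\label{eq:key}
\int_\beta\min\{|y|^2,\delta^2h^2\}\,|dz|\le C\delta^2h^2E.
\end{equation}
In particular $\int_{\{|y|\ge\delta h\}}|dz|\le CE$.

There is a subpath $\beta_0$ on which $|y|\ge\delta h$, which starts and ends with $|y|=\delta h$, and on which $|y|$ reaches $h$. Its length is at least $ch$. So \eqref{eq:sub} gives $h\le C(E+\delta h)$, and hence $h\le CE$ if $\delta$ is small.

Finally, split the integral defining $M$ according to whether $|y|\ge\delta h$. On the part where $|y|<\delta h$, apply the Cauchy--Schwarz inequality and \eqref{eq:key}. We obtain
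\[ M\le ChE+C\delta hE^{1/2}\le CE^2+C\delta E^{3/2}=C(M^{1/3}+\delta)M. \]
Since $0<M\le Cr$, this is impossible once $\delta$ and $r$ are small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carnot}]
We claim that, for some $s$, no path $s$-equivalent to a half of $\gamma$ is shorter than that half for any norm in $\mathcal N$. Otherwise, for every $s$ there are a norm in $\mathcal N$, a parameter $a_s\in[0,2\pi]$, and a path $\beta_s$ that is $s$-equivalent to $\alpha_{a_s}$ and shorter than it.

Parametrize the $\beta_s$ on $[0,1]$ with constant speed. Along a subsequence, the norms converge in $\mathcal N$, the $a_s$ converge to some $a$, and the $\beta_s$ converge uniformly to a path $\beta$. Their derivatives converge weakly, so integrals of polynomial forms converge, and length is lower semicontinuous. Thus Proposition~\ref{prop:global} applies to $\beta$.

If $\beta$ runs along $\alpha_a$, then Proposition~\ref{prop:local} with $a_0=a$ is contradicted for large $s$. Otherwise the reverse of $\beta$ runs along $\alpha_{a+\pi}$. Since $\oint_\gamma\pi_\theta^*\omega=0$ for every $\omega$, the reverse of $\beta_s$ is $s$-equivalent to $\alpha_{a_s+\pi}$. We then get the same contradiction with $a_0=a+\pi$.

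For this $s$ and any norm in $\mathcal N$, the closed lift of $\gamma$ has length $2\ell$, and its antipodal points are at distance $\ell$. By \eqref{eq:antipodal}, its arc length parametrization is an isometric embedding. Every $\Phi$-invariant norm is carried into $\mathcal N$ by an automorphism of $G_s$, so the theorem follows.
\end{proof}

\section{Groups of polynomial growth}\label{sec:groups}

Let $G=G_s$ be as in Theorem~\ref{thm:carnot}. We first find a $\Phi$-invariant lattice in $G$.

Give $V$ the $\Phi$-invariant rational structure $\Q(e^{i\pi/3})\times\Q^2$. In rational coordinates on $\C$, both $\frac1{\sqrt3}\im z^N$ and $\re z^N$ are binary forms with rational coefficients. Their linear factors are the $x_\theta$ with $\theta$ in $\Theta_1$ and $\Theta_2$ respectively. So the field automorphisms of $\C$ permute the complexifications of the subspaces $\ker\pi_\theta$. It follows that the ideal $\bigcap_\theta I_\theta$ is defined over $\Q$.

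By Malcev's theorem \cite[Theorem~2.12]{Ra}, the resulting rational structure on the Lie algebra of $G$ determines a commensurability class of cocompact lattices. This class is preserved by $\Phi$. Intersecting the $\Phi$-translates of one such lattice gives a $\Phi$-invariant lattice $\Lambda$.

We use the following published results.
\begin{enumerate}
\item A rough geodesic space is strongly shortcut if and only if no asymptotic cone contains an isometric circle of unit length \cite[Theorem~A]{H}. In particular the property is invariant under rough isometries.
\item Suppose a group has a proper, left-invariant, rough geodesic metric that is strongly shortcut. Then every sufficiently large ball about the identity is a generating set with strongly shortcut Cayley graph \cite[Theorems~F and~H]{H}.
\item Let $T$ be a finite symmetric generating set of a lattice in a Carnot group $G$ with first layer $V$. Then every asymptotic cone of the Cayley graph is isometric to $G$, with the norm on $V$ whose unit ball is the convex hull of the image of $T$ in $G/[G,G]=V$ \cite{P}.
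\end{enumerate}

\begin{thm}\label{thm:group}
No Cayley graph of $\Gamma=\Lambda\rtimes\Phi$ is strongly shortcut. Every asymptotic cone of $\Gamma$ is homeomorphic to a Euclidean space and contains an isometric circle.
\end{thm}
\begin{proof}
The cones of $\Gamma$ are bilipschitz to $G$ by (3), so they are homeomorphic to a Euclidean space. Let $d$ be a word metric on $\Gamma$, and for $g,g'\in\Lambda$ put
\[ d'(g,g')=\max_{\phi\in\Phi}d\bigl(\phi g\phi^{-1},\phi g'\phi^{-1}\bigr). \]
This is a proper, left-invariant and $\Phi$-invariant metric on $\Lambda$. It differs from $d$ by at most $2\max_\phi d(1,\phi)$. So $(\Lambda,d')$ is roughly isometric to $(\Gamma,d)$, and in particular it is rough geodesic.

If $(\Gamma,d)$ were strongly shortcut then, by (1) and (2), a large $d'$-ball $T$ would give a strongly shortcut Cayley graph of $\Lambda$. But $T$ is $\Phi$-invariant. By (3), the cones of this graph are isometric to $G$ with a $\Phi$-invariant norm. By Theorem~\ref{thm:carnot} they contain an isometric circle, which we can dilate to unit length. This contradicts (1).

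It remains to find a circle in every cone of $(\Gamma,d)$. Let $T_k$ be the $d'$-ball of radius $k$. By the Fine Milnor--Schwarz Lemma \cite[Theorem~H]{H}, the metric $kd_{T_k}$ is quasi-isometric to $d'$ with multiplicative constant $L_k\to1$. Fix a cone of $(\Gamma,d)$. It is $L_k$-bilipschitz to a cone of $kd_{T_k}$, which contains an isometric circle of unit length. The fixed cone is therefore proper, and it is also homogeneous. It contains $L_k$-bilipschitz circles through a common point, and the Arzel\`a--Ascoli theorem gives an isometric one.
\end{proof}

\begin{rmk}\label{rmk:dichotomy}
The torsion-free nilpotent group $\Lambda$ has Cayley graphs that are not strongly shortcut, namely those given by $\Phi$-invariant generating sets. Our argument does not cover its other generating sets. It does show that at least one of two natural statements is false: that all finitely generated nilpotent groups are strongly shortcut, and that the strong shortcut property is a commensurability invariant of groups.
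\end{rmk}

\end{document}
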